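\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fw}{\widetilde{w}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{How large can an undetectable fake be?}
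\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An adversary sees a standard normal vector $X$ in $\R^n$ and replaces it by $X+rt$, where $t=t(X)$ belongs to a given set $T$. Mendelson, Paouris and Vershynin found the largest undetectable radius $r(T)$ for highly symmetric sets, and conjectured that in general it is equivalent to the focused Gaussian width of $T$. Huang showed that the two can differ by a factor $\sqrt{\log n}$. We prove that the focused width determines $r(T)$ within a factor $O(\log^4 n)$ for every set $T$. We also show that a factor $\log n$ is necessary, and that this is the exact order of the worst loss among permutation-invariant sets. The main step is that, with high probability, every subgaussian vector divided by $C\log^4 n$ is a difference of two standard normal vectors.
\end{abstract}

\maketitle

\section{Introduction}

A forger who sees the genuine data can tailor the forgery to it. Mendelson, Paouris and Vershynin \cite{MPV} introduced a model that measures this advantage. The genuine data is a standard normal vector $X$ in $\R^n$. The adversary looks at $X$, selects a trick $t$ from a nonempty set $T\subset\R^n$, and releases $X+rt$. A tester must tell the two apart.

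When $T$ has many symmetries, the adversary can hide by changing the signs of some coordinates of $X$. A general set offers no such move.

\begin{question}
{\em How large a fake can the adversary hide if nothing is assumed about $T$?}
\end{question}

\subsection{The radius and the width}

Let $\gamma_n$ be the standard Gaussian measure. A radius $r$ is \emph{detectable} if some Borel set $A$, the set of points that the tester accepts, satisfies
\begin{equation}\label{eq: test}
\gamma_n(A)\ge 0.9 \quad\text{and}\quad \gamma_n(A-rT)\le 0.1.
\end{equation}
(Use outer measure if $A-rT$ is not measurable.) The \emph{detectability radius} $r(T)$ is the supremum of the radii that are not detectable. The \emph{focused Gaussian width} is
$$
\fw(T)=\inf_S w(S),\qquad w(S)=\E\sup_{s\in S}\ip{X}{s},
$$
where $S$ runs over the origin-symmetric sets such that every $t\in T$ has $\ip{t}{s}\ge1$ for some $s\in S$. We call these sets \emph{admissible}. Both quantities were defined in \cite{MPV}. Both are divided by $\lambda$ when $T$ is replaced by $\lambda T$.

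\subsection{Related work}

The main theorem of \cite{MPV} says that $r(T)$ is approximately twice the scaled Gaussian width of $T$, provided that $T$ is highly symmetric. This means that, along with any point, $T$ contains all points with the same support and no smaller norm. For general origin-symmetric sets, that paper proves $r(T)\lesssim\fw(T)$ and conjectures the reverse inequality. Huang \cite{Huang}, building on a periodic test of Smirnov \cite{Smirnov}, disproved the conjecture: the cube $\{-1,1\}^n$ has $\fw(T)/r(T)\gtrsim\sqrt{\log n}$. He also found a gap of order $n^{1/4}$ for Laplace data. We know of no earlier result that excludes a polynomial gap for Gaussian data.

The problem is close to Talagrand's convexity problem \cite{Talagrand}, which Song \cite{Song} recast as a question about sums of dependent Gaussian vectors. Hua, Song and Tudose \cite{HST} solved it by showing that a subgaussian vector, scaled by an absolute constant, is a sum of \emph{three} standard normal vectors. Our adversary has only \emph{two} vectors to work with, the real one and the fake one. With two vectors no constant scaling suffices; see \cite[Proposition~2.6]{Talagrand} and \cite{Song}.

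\subsection{Main results}

Throughout, $n\ge2$, and $C,c$ denote positive absolute constants. Our first result removes the symmetry assumption, at a polylogarithmic price.

\begin{theorem}[Arbitrary sets]\label{thm: main}
Every nonempty set $T\subset\R^n$ satisfies
$$
\frac{c\,\fw(T)}{\log^4 n}\le r(T)\le 20\,\fw(T).
$$
\end{theorem}

The upper bound is that of \cite{MPV}; the lower bound is new. Our second result improves Huang's separation from $\sqrt{\log n}$ to $\log n$, and shows that no permutation-invariant example can do better.

\begin{theorem}[Permutation-invariant sets]\label{thm: perm}
If $T$ is invariant under permutations of the coordinates, then $r(T)\ge c\,\fw(T)/\log n$. For every sufficiently large $n$ there is a finite, origin-symmetric, permutation-invariant set $T\subset\R^n\setminus\{0\}$ with $r(T)\le C\,\fw(T)/\log n$.
\end{theorem}

So the best exponent of the logarithm in Theorem~\ref{thm: main} lies between $1$ and $4$. We do not determine it.

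Theorem~\ref{thm: main} comes from a coupling result. Call a random vector $Z$ \emph{$\sigma$-subgaussian} if $\E e^{\ip{\theta}{Z}}\le e^{\sigma^2|\theta|^2/2}$ for all $\theta\in\R^n$.

\begin{theorem}[Two Gaussians]\label{thm: two}
Let $Z$ be a $1$-subgaussian vector in $\R^n$ and let $L\ge C\log^4 n$. On an extension of the probability space there are standard normal vectors $X,Y$ such that
$$
\mathbb{P}\{Y=X+Z/L\}\ge 1-\frac1{100n}.
$$
\end{theorem}

\subsection{What about convexity?}

Theorem~\ref{thm: two} also shows that two summands suffice in Talagrand's problem after a polylogarithmic dilation. Call a set $K\subset \R^n$ \emph{large} if it is closed, convex, origin-symmetric and $\gamma_n(K)\ge1/2$.

\begin{corollary}\label{cor: convex}
If $A\subset\R^n$ is a Borel set with $\gamma_n(A)\ge2/3$, then $C\log^4 n\cdot(A-A)$ contains a large set. For sufficiently large $n$, the factor $C\log^4 n$ cannot be replaced by $c\log n$.
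\end{corollary}

\subsection{How does the proof work?}

Section~\ref{s: undetectable} reduces Theorem~\ref{thm: main} to Theorem~\ref{thm: two}. In Section~\ref{s: hiding} we minimize an entropy to split a subgaussian vector into $O(\log n)$ martingale differences, each with a conditional property that we call stability. Section~\ref{s: stability} bounds the cumulants of a stable vector in terms of its covariance. In Section~\ref{s: matching} these bounds let us construct, for stable $Z$, a vector $X$ such that both $X$ and $X+Z$ have Gaussian moments up to an order of about $\log n$. After smoothing, both are nearly Gaussian. Theorem~\ref{thm: perm} is proved in Section~\ref{s: loss}.

We write $|\cdot|$ for the Euclidean norm of a vector or tensor, $\norm{\cdot}$ for the operator norm, and $\norm{\cdot}_p$ for the $L^p$ norm. Two laws are \emph{$\eta$-close} if their total variation distance is at most $\eta$. If $G'$ is standard normal and independent of $(W,W')$, and $\tau\ge1$, then conditioning on $(W,W')$ shows that
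\begin{equation}\label{eq: shift}
W+\sqrt\tau\,G'\ \text{ and }\ W'+\sqrt\tau\,G'\ \text{ are $\E|W-W'|$-close.}
\end{equation}
We fix the integer
$$
d=\lceil 3\log n\rceil+10.
$$

\section{When is a fake undetectable?}\label{s: undetectable}

The adversary only needs a coupling that works with moderate probability.

\begin{lemma}\label{lem: coupling}
Let $X$ be standard normal and let the law of $Y$ be $0.1$-close to $\gamma_n$. If $Y-X\in rT$ on an event of probability greater than $0.3$, then $r$ is not detectable.
\end{lemma}

\begin{proof}
If $\gamma_n(A)\ge0.9$, then $Y\in A$ with probability at least $0.8$. Hence $X\in A-rT$ on an event of probability greater than $0.1$.
\end{proof}

The next lemma turns focused width into a subgaussian distribution. Its second part is a version of a theorem of Dadush, Garg, Lovett and Nikolov \cite{DGLN}, and we follow their duality argument.

\begin{lemma}\label{lem: duality}
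If some large set is disjoint from $T$, then $\fw(T)\le3$. Otherwise there is a finitely supported $3$-subgaussian vector with values in $T\cup-T$.
\end{lemma}

\begin{proof}
Let $K$ be large and disjoint from $T$. Its polar $K^\circ$ is admissible. A slab $\{|\ip{x}{\theta}|\le1/2\}$ with $|\theta|=1$ has measure less than $1/2$, so the gauge of $K$ is $2$-Lipschitz. Under $\gamma_n$ the gauge has a median at most $1$ and standard deviation at most $2$. Thus its mean $w(K^\circ)$ is at most $3$.

Now assume that $T$ meets every large set, and put $\phi_t(\theta)=e^{-|\theta|^2/2}\cosh\ip{\theta}{t}$. Suppose that the convex hull of $\{\phi_t:t\in T\}$ misses the open convex set $\{\phi\in C_0(\R^n):\sup\phi<3\}$. A separating functional is bounded above on the latter set, so it is a positive measure. After normalizing, we get a probability measure $\pi$ such that $\Phi(t)=\int\phi_t\,d\pi\ge3$ on $T$. The function $\Phi$ is finite, even and convex on $\R^n$, and $\int\Phi\,d\gamma_n=1$. So $\{\Phi\le2\}$ is large and misses $T$, a contradiction.

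Hence some finitely supported $Z\in T$ has $\E\cosh\ip{\theta}{Z}\le3e^{|\theta|^2/2}$ for all $\theta$. This implies $\E\cosh\ip{\theta}{Z}\le e^{4|\theta|^2}$. Indeed, for $|\theta|\ge1$ this is immediate, and for $|\theta|<1$ use $\cosh(\lambda x)-1\le\lambda^2(\cosh x-1)$ with $\lambda=|\theta|$. Multiply $Z$ by an independent random sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $L=C\log^4n$ be as in Theorem~\ref{thm: two}, and let $r<\fw(T)/(9L)$. Then $\fw(3LrT)>3$, so Lemma~\ref{lem: duality} gives a finitely supported $1$-subgaussian vector $Z$ in $Lr(T\cup-T)$. Theorem~\ref{thm: two} gives standard normal $X,Y$ with $Y-X\in r(T\cup-T)$ on an event of probability at least $0.99$. After exchanging $X$ and $Y$ if necessary, Lemma~\ref{lem: coupling} shows that $r$ is not detectable.

For the upper bound, let $S$ be admissible and $A=\{x:\sup_{s\in S}\ip{x}{s}\le10w(S)\}$. By Markov's inequality, $\gamma_n(A)\ge0.9$. If $r>20w(S)$, then $A$ and $A-rT$ are disjoint, so \eqref{eq: test} holds.
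\end{proof}

\begin{proof}[Proof of the first part of Corollary~\ref{cor: convex}]
Suppose that $3L(A-A)$ contains no large set. Its complement is origin-symmetric, so by Lemma~\ref{lem: duality} it supports a $3$-subgaussian vector $Z$. By Theorem~\ref{thm: two}, $Z=3L(Y-X)$ with probability at least $0.99$. But $X,Y\in A$ with probability at least $1/3$, a contradiction.
\end{proof}

\section{How can a subgaussian vector be hidden?}\label{s: hiding}

Let $\varphi$ be the standard normal density, and consider the unit vectors
$$
e_z=\sqrt{\varphi(\cdot-z)}\in L^2(\R^n),\qquad z\in\R^n.
$$
They are linearly independent, being nonzero multiples of $e^{\ip{\cdot}{z}/2}e_0$.

\begin{definition}[Stable vector]
A finitely supported random vector $Z$ is \emph{stable} if the following holds. Let $O$ be any linear map from the span of $\{e_z:z\in\operatorname{supp}Z\}$ to $L^2(\R^n)$ with $\ip{Oe_x}{e_y}=\ip{e_x}{Oe_y}$, and let $f(z)=\ip{Oe_z}{e_z}$. Then
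\begin{equation}\label{eq: stable}
\Var f(Z)\le\E\norm{Oe_Z-f(Z)e_Z}_{L^2}^2.
\end{equation}
\end{definition}

Stability is invariant under translations of $Z$. Theorem~\ref{thm: two} follows from two facts about it.

\begin{proposition}[Stable components]\label{prop: decomposition}
Let $Z$ be finitely supported and $\sigma$-subgaussian, where $\sigma^2=1/(20d)$. There is a random variable $U$ with finitely many values, coupled with $Z$, such that $Z$ is stable conditionally on each value of $U$, and
$$
\E\big|\E[Z\mid U]\big|^2\le\tfrac1{10}\E|Z|^2+ne^{-2d}.
$$
\end{proposition}

\begin{proposition}[Stable vectors can be hidden]\label{prop: hide}
There is a number $s\le Cd^6$, depending only on $n$, with the following property. Every centered stable vector $Z$ can be coupled with a vector $X$ so that both $X$ and $X+Z$ are $2\sqrt n\,e^{-d}$-close to $N(0,sI)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: two}]
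Let $\sigma^2=1/(20d)$ and $\eta=\sqrt n\,e^{-d}$. Let $Z_0$ be the conditional expectation of $\sigma Z$ on a finite partition so fine that $\E|\sigma Z-Z_0|\le\eta$. Build a Markov chain
$$
Z,\ Z_0,\ U_0,\ Z_1,\ U_1,\ \dots,\ Z_d
$$
by drawing $U_j$ from $Z_j$ as in Proposition~\ref{prop: decomposition} and setting $Z_{j+1}=\E[Z_j\mid U_j]$. By Jensen's inequality every $Z_j$ is $\sigma$-subgaussian, so the proposition applies at each step. It gives
$$
\E|Z_d|^2\le10^{-d}n+\tfrac{10}9ne^{-2d}\le4\eta^2.
$$

Given $U_j$, the vector $Z_j-Z_{j+1}$ is centered and stable. Draw $X_j$ from $(U_j,Z_j)$ using the coupling of Proposition~\ref{prop: hide}, with fresh randomness for each $j<d$. By the Markov property, the law of $(Z_j,X_j)$ given $U_j$ does not change if we also condition on all variables with index greater than $j$. Under this conditioning, both $X_j$ and $X_j+Z_j-Z_{j+1}$ are $2\eta$-close to $N(0,sI)$. Replacing the terms by independent Gaussians one at a time, starting with $j=0$, we see that
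$$
\sum_{j<d}X_j\quad\text{and}\quad\sum_{j<d}X_j+Z_0-Z_d
$$
are both $2d\eta$-close to $N(0,dsI)$.

The assumption on $L$ ensures that $\sigma^2L^2\ge ds+1$. Let $X'$ be the sum of $\sum_jX_j$ and an independent $N(0,(\sigma^2L^2-ds)I)$ vector. Then $X'$ is $2d\eta$-close to $N(0,\sigma^2L^2I)$. By \eqref{eq: shift}, $X'+\sigma Z$ is $(2d+3)\eta$-close to the same law. Divide both vectors by $\sigma L$ and couple each of them maximally with a standard normal vector. The total probability of failure is at most $(4d+3)\eta\le1/(100n)$.
\end{proof}

\subsection{How to find stable components? Minimize an entropy}

Decomposing a measure into well-behaved components at a small cost in information is a familiar method; see \cite{Eldan,EM}. The penalty we use is a von Neumann entropy attached to the Gaussian kernel, of the kind studied in \cite{Bach}. The second-order calculation below is the usual comparison of quantum Fisher informations; see \cite{Petz}.

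Let $h_\alpha$ be the orthonormal Hermite polynomials for $\gamma_n$. For each $y$, the functions $v_{\alpha,y}=h_\alpha(\cdot-y)e_y$ form an orthonormal basis of $L^2(\R^n)$. Since $e_xe_y=e^{-|x-y|^2/8}\varphi(\cdot-\frac{x+y}2)$, we have
\begin{equation}\label{eq: hermite}
\ip{e_x}{v_{\alpha,y}}=e^{-|x-y|^2/8}\,\frac{(x-y)^\alpha}{2^{|\alpha|}\sqrt{\alpha!}},
\end{equation}
where $|\alpha|=\sum_i\alpha_i$ for a multi-index $\alpha$.

\begin{proof}[Proof of Proposition~\ref{prop: decomposition}]
Let $\mu$ be the law of $Z$. For a probability measure $\nu$ on its support, put
$$
\varrho_\nu=\sum_z\nu(z)\,e_z\otimes e_z,\qquad
\Ent(\nu)=-\tr\varrho_\nu\log\varrho_\nu\ge0,\qquad
\mathcal F(\nu)=D(\nu\|\mu)+2\Ent(\nu),
$$
where $D$ is relative entropy. Choose a finite mixture $\mu=\sum_u\pi_u\nu_u$, with all $\pi_u>0$, that minimizes $\sum_u\pi_u\mathcal F(\nu_u)$. A minimizer exists because the convex hull of the graph of $\mathcal F$ is compact. Let $U$ be the index of the component.

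\emph{The conditional means are small.} Comparison with the trivial mixture gives $\sum_u\pi_uD(\nu_u\|\mu)\le2\Ent(\mu)$. The variational formula for relative entropy shows that the mean of any $\nu$ has squared norm at most $2\sigma^2D(\nu\|\mu)$. Hence
$$
\E\big|\E[Z\mid U]\big|^2\le4\sigma^2\Ent(\mu).
$$
By concavity, $\Ent(\mu)$ is at most the Shannon entropy of the diagonal of $\varrho_\mu$ in the basis $v_{\alpha,0}$. By \eqref{eq: hermite}, this diagonal is a mixture of product Poisson laws, under which $|\alpha|$ has mean $\E|Z|^2/4$. Its relative entropy with respect to the law $(1-e^{-2d})^ne^{-2d|\alpha|}$ is nonnegative. Therefore
$$
\Ent(\mu)\le\tfrac d2\E|Z|^2+2ne^{-2d},
$$
and the required bound follows.

\emph{The components are stable.} Fix $\nu=\nu_u$, and let $O,f$ be as in the definition of stability. Subtracting a multiple of the identity from $O$, assume that $\E_\nu f=0$. By minimality, splitting $\nu$ into the two measures $(1\pm hf)\nu$ cannot lower the objective. So the second derivative of $\mathcal F((1+hf)\nu)$ at $h=0$ is nonnegative.

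Diagonalize $\varrho_\nu$ on the span of $\{e_z:\nu(z)>0\}$, where its eigenvalues $p_i$ are positive. Put $\Delta=\sum_z\nu(z)f(z)\,e_z\otimes e_z$. The condition on the second derivative, followed by the inequality between the logarithmic and arithmetic means, gives
$$
\E_\nu f^2\ge2\sum_{i,j}\Delta_{ij}^2\,\frac{\log p_i-\log p_j}{p_i-p_j}\ge2\sum_{i,j}\frac{2\Delta_{ij}^2}{p_i+p_j}.
$$
Here the first quotient is $1/p_i$ if $p_i=p_j$. Since $\E_\nu f^2=\sum\Delta_{ij}O_{ij}$ and $O_{ij}=O_{ji}$, the Cauchy--Schwarz inequality yields
$$
(\E_\nu f^2)^2\le\tfrac12\E_\nu f^2\cdot\sum_{i,j}p_iO_{ij}^2\le\tfrac12\E_\nu f^2\cdot\E_\nu\norm{Oe_z}_{L^2}^2.
$$
Finally, $\norm{Oe_z}_{L^2}^2=f(z)^2+\norm{Oe_z-f(z)e_z}_{L^2}^2$. Rearranging gives \eqref{eq: stable}.
\end{proof}

\section{What does stability imply?}\label{s: stability}

In this section and the next, $Z$ is centered and stable.

\subsection{Two Poincar\'e inequalities}

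\begin{lemma}\label{lem: poincare}
Let $N$ be standard normal and independent of $Z$. Then $Z+N$ satisfies the Poincar\'e inequality with constant $2$:
$$
\Var g(Z+N)\le2\E|\nabla g(Z+N)|^2
$$
for all locally Lipschitz $g$ of polynomial growth. Moreover, $\Cov Z\preceq I$, and every polynomial $f$ of degree at most $j$, where $j\ge2$, satisfies
\begin{equation}\label{eq: polynomial}
\Var f(Z)\le\sum_{k=1}^{j-1}\frac1{k!}\E|\nabla^kf(Z)|^2.
\end{equation}
\end{lemma}

The sum in \eqref{eq: polynomial} omits the derivative of order $j$. This is what will make the cumulants small in the directions where the covariance is small.

\begin{proof}
Take $O$ to be multiplication by $g$. Then \eqref{eq: stable} says that the variance of $\E[g(Z+N)\mid Z]$ is at most $\E\Var(g(Z+N)\mid Z)$. The first claim follows from the law of total variance and the Gaussian Poincar\'e inequality.

Next, let $o(x,y)=o(y,x)$ be a polynomial, and define
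$$
Oe_y=\sum_\alpha\frac{2^{|\alpha|}}{\sqrt{\alpha!}}\,(\partial_x^\alpha o)(y,y)\,v_{\alpha,y}.
$$
By \eqref{eq: hermite} and Taylor's formula, $\ip{e_x}{Oe_y}=o(x,y)e^{-|x-y|^2/8}$, which is symmetric in $x,y$. So \eqref{eq: stable} reads
$$
\Var o(Z,Z)\le\sum_{k\ge1}\frac{4^k}{k!}\E|(\nabla_x^ko)(Z,Z)|^2.
$$
The choice $o=\ip{\theta}{x+y}/2$ gives $\Cov Z\preceq I$. To get \eqref{eq: polynomial}, choose
$$
o(x,y)=\frac{f(\frac{x+y}2)-2^{-j}\big(f(x)+f(y)\big)}{1-2^{1-j}}.
$$
Then $o(z,z)=f(z)$, and $(\nabla_x^ko)(z,z)=\frac{2^{-k}-2^{-j}}{1-2^{1-j}}\nabla^kf(z)$ for $1\le k\le j$. The coefficient lies in $[0,2^{-k}]$ and vanishes for $k=j$.
\end{proof}

\subsection{Cumulants}

Let $N_0$ be an independent standard normal vector, and put
$$
\delta=e^{-2d},\qquad\zeta=Z+\sqrt\delta\,N_0,\qquad\Sigma=\Cov\zeta.
$$
Thus $\delta I\preceq\Sigma\preceq2I$. Let $\kappa_l$ be the cumulant tensors of $\zeta$. Then $\kappa_2=\Sigma$, and for $l\ge3$ they coincide with those of $Z$.

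We refer to the indices of a tensor as \emph{slots}. On tensors of each order, define
$$
\Gamma=\Sigma\otimes I\otimes\dots\otimes I+\dots+I\otimes\dots\otimes I\otimes\Sigma,
\qquad |u|_\Gamma^2=\ip{\Gamma u}{u}.
$$
Splitting the slots of a tensor $Q$ into two nonempty groups, the inputs and the outputs, turns $Q$ into a linear map $B$, called a \emph{flattening}. Consider the conditions
\begin{gather}
|Bu|\le\beta|u|\quad\text{and}\quad|Bu|_\Gamma\le\beta|u|_\Gamma\quad\text{for all }u,\label{eq: circ}\\
|\ip{Bu}{v}|\le\beta|u|_\Gamma|v|_\Gamma\quad\text{for all }u,v.\label{eq: bullet}
\end{gather}
Let $\norm{Q}_\circ$ be the least $\beta$ for which all flattenings of $Q$ satisfy \eqref{eq: circ}. Let $\norm{Q}_\bullet$ be the least $\beta$ for which they satisfy both \eqref{eq: circ} and \eqref{eq: bullet}. These are norms, and symmetrizing a tensor does not increase them. Note that $\norm{I}_\circ=1$.

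\begin{lemma}\label{lem: cumulants}
For every $l\ge2$ we have $\norm{\kappa_l}_\bullet\le6^l\,l!$.
\end{lemma}

\begin{proof}
We use Appell polynomials; for a recent use of them together with Poincar\'e inequalities, see \cite{BK}. Let $\Lambda(\xi)=\log\E e^{\ip{\xi}{Z}}$, and define symmetric tensors $P_j(z)$ by
$$
e^{\ip{\xi}{z}-\Lambda(\xi)}=\sum_{j\ge0}\ip{P_j(z)}{\xi^{\otimes j}}.
$$
For a symmetric tensor $u$ of order $j\ge1$, the polynomial $f_u=\ip{P_j}{u}$ has degree at most $j$, and $\E f_u(Z)=0$. Differentiating the generating function shows that $\partial_{i_1}\cdots\partial_{i_k}f_u=f_{u'}$, where $u'$ is obtained by fixing $k$ indices of $u$ to be $i_1,\dots,i_k$. We claim that
\begin{equation}\label{eq: appell}
\E f_u(Z)^2\le2^{j-1}\ip{(\Sigma\otimes I)u}{u},
\end{equation}
where $\Sigma$ acts on the first slot. For $j=1$ this holds because $\Cov Z\preceq\Sigma$. For $j\ge2$ it follows by induction from \eqref{eq: polynomial}, since $\sum_{k=1}^{j-1}2^{j-k-1}/k!\le2^{j-1}$.

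Consequently $\E\ip{P_j(Z)}{u}^2\le2^j\min(|u|^2,|u|_\Gamma^2)$. This holds for all $u$, since symmetrization contracts both norms. Hence $M_{ij}=\E P_i(Z)\otimes P_j(Z)$, viewed as a map from order $i$ to order $j$, satisfies
$$
\norm{M_{ij}}\le2^{(i+j)/2},\qquad\norm{\Gamma^{-1/2}M_{ij}\Gamma^{-1/2}}\le2^{(i+j)/2}.
$$
Now compare the terms of bidegree $(i,j)$, where $i,j\ge1$ and $i+j=l\ge3$, in the identity
$$
\Lambda(\xi+\theta)-\Lambda(\xi)-\Lambda(\theta)=\log\Big(1+\sum_{i,j\ge1}\ip{M_{ij}}{\xi^{\otimes i}\otimes\theta^{\otimes j}}\Big).
$$
On pairs of symmetric tensors, $\kappa_l/(i!\,j!)$ is a combination of at most $2^l$ products $M_{i_1j_1}\otimes\dots\otimes M_{i_mj_m}$, with coefficients in $[-1,1]$. Use the weighted bound on the first factor and the unweighted bound on the others. We obtain \eqref{eq: bullet} for every flattening of $\kappa_l$, with $\beta=2^{3l/2}i!\,j!\le3^ll!$. The same bound is clear for $\kappa_2=\Sigma$. Since $\norm{\Gamma}\le2l$ on either group of slots, \eqref{eq: circ} follows with $\beta=2l\cdot3^ll!\le6^ll!$.
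\end{proof}

\subsection{Dividing and contracting tensors}

We need two rules for the norms just defined.

\begin{lemma}[Division]\label{lem: division}
If $Q$ has order between $2$ and $d$, then $\norm{\Gamma^{-1}Q}_\circ\le2d\norm{Q}_\bullet$.
\end{lemma}

\begin{proof}
A flattening of $Q$ has the form $\Gamma^{1/2}B_0\Gamma^{1/2}$ with $\norm{B_0}\le\norm{Q}_\bullet$. The corresponding flattening of $\Gamma^{-1}Q$ is
$$
B=\int_0^\infty e^{-t\Gamma}\Gamma^{1/2}B_0\Gamma^{1/2}e^{-t\Gamma}\,dt.
$$
The spectrum of $\Gamma$ lies in $[\delta,2d]$. Therefore $\norm{B}$ and $\norm{\Gamma^{1/2}B\Gamma^{-1/2}}$ are both at most $\norm{B_0}$ times
$$
\int_0^\infty\max_{\delta\le\lambda\le2d}\lambda e^{-t\lambda}\,dt\le2+e^{-1}\log(2d/\delta)\le2d.
$$
To bound the integral, split it at $t=1/(2d)$ and $t=1/\delta$.
\end{proof}

A \emph{network} is a finite collection of tensors in which some pairs of slots, belonging to different tensors, are contracted. The other slots are \emph{free}; split them into inputs and outputs. An ordering of the tensors is \emph{good} if each tensor has
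\begin{itemize}
\item a slot that is an input or is contracted with an earlier tensor, and
\item a slot that is an output or is contracted with a later tensor.
\end{itemize}
Bounding a contraction by reading it as a product of operators is an idea of Mingo and Speicher \cite{MS}. Here is a weighted version.

\begin{lemma}[Contraction]\label{lem: network}
If a network of tensors $Q_i$ has a good ordering, then the resulting map from inputs to outputs satisfies \eqref{eq: circ} with $\beta=\prod_i\norm{Q_i}_\circ$. It also satisfies \eqref{eq: bullet} if any one factor $\norm{Q_i}_\circ$ is replaced by $\norm{Q_i}_\bullet$.
\end{lemma}

\begin{proof}
Up to permutations of slots, the map is a product of maps $B_i\otimes I$, where $B_i$ is a flattening of $Q_i$. On a union of two groups of slots, $\Gamma$ equals $\Gamma\otimes I+I\otimes\Gamma$. So each of \eqref{eq: circ} and \eqref{eq: bullet} passes from $B_i$ to $B_i\otimes I$. This proves the first claim. For the second, write the product as $B''(B_i\otimes I)B'$. Then
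$$
|\ip{B''(B_i\otimes I)B'u}{v}|\le\norm{Q_i}_\bullet\,|B'u|_\Gamma\,|(B'')^*v|_\Gamma.
$$
The adjoint of a flattening is a flattening, so \eqref{eq: circ} bounds both remaining terms.
\end{proof}

\section{How to hide a stable vector? A moment matching strategy}\label{s: matching}

We now prove Proposition~\ref{prop: hide}. Let $G,N,N'$ be standard normal, independent of each other and of $(Z,N_0)$. Put
$$
V=\zeta+N+N',\qquad R=4d,\qquad\e=c_0d^{-5/2},
$$
where $c_0>0$ is a small absolute constant. Define the Wick powers $G^{[k]}$ as the symmetric tensors with $e^{\ip{\xi}{G}-|\xi|^2/2}=\sum_k\ip{G^{[k]}}{\xi^{\otimes k}}/k!$. Given symmetric tensors $F_k,H_k$ of orders $k=2,\dots,d$, consider the two vectors
\begin{equation}\label{eq: ansatz}
X_\pm=G+\sum_{k=2}^dF_k\big(G^{[k-1]}\big)+\e\sum_{k=2}^dH_k\big(G^{[k-2]}\otimes V\big)\pm\e\zeta.
\end{equation}
In each term, all slots but the first are contracted with the argument. Thus $X_+-X_-=2\e\zeta$ for any choice of coefficients.

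For a sequence of tensors $Q=(Q_k)_{k=2}^d$, write $\norm{Q}_\circ=\sum_kR^k\norm{Q_k}_\circ$, and similarly for $\norm{Q}_\bullet$. Set
$$
a=a(F,H)=\norm{F}_\circ+\frac{12\e}R\norm{H}_\circ,\qquad b=12\e R.
$$

\subsection{Choosing the coefficients}

\begin{lemma}\label{lem: matching}
There are $F,H$ with $a\le1/4$ such that $X_+$ and $X_-$ both have the same moments as $\gamma_n$ up to order $d$.
\end{lemma}

\begin{proof}
\emph{Step 1: an expansion of the cumulants.} Let $\Psi_\pm$ be obtained from $\ip{\xi}{X_\pm-G}$ by substituting $G+\xi$ for $G$. The Gaussian shift formula gives the identity of formal power series
\begin{equation}\label{eq: cumulant series}
\log\E e^{\ip{\xi}{X_\pm}}=\frac{|\xi|^2}2+\sum_{q\ge1}\frac{\operatorname{cum}_q(\Psi_\pm)}{q!},
\end{equation}
where $\operatorname{cum}_q$ is the $q$-th cumulant. The tensor $(G+\xi)^{[k]}$ is the sum, over all subsets of its slots, of the tensor with $\xi$ in those slots and a Wick power of $G$ in the others.

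We expand $\operatorname{cum}_q(\Psi_\pm)$ in \emph{diagrams}. A diagram consists of the following data.
\begin{itemize}
\item A list of $q$ \emph{vertices}. Each is an $F_k$, an $H_k$, or a $\zeta$-vertex carrying the matrix $I$. The first slot of every vertex is free. The last slot of an $H$- or $\zeta$-vertex is a \emph{data slot}. All other slots are \emph{Gaussian slots}.
\item A partial pairing of the Gaussian slots, with no pair inside a single vertex. Each pair is contracted with $I$. Unpaired Gaussian slots are free.
\item A partition of the data slots into blocks of size at least $2$. A block of size $l$ is contracted with $\e^l\kappa_l$, except that a block consisting of two $H$-slots is contracted with $\e^2(\Sigma+2I)$.
\end{itemize}
The pairs and blocks are called \emph{links}. The value of a diagram is a tensor, whose order is the number of free slots. We insert $\xi$ in these slots and attach the sign $(\pm1)^j$, where $j$ is the number of $\zeta$-vertices.

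By Wick's formula and the formula for moments in terms of cumulants, $\E\Psi_\pm^q$ is the sum over all diagrams with $q$ vertices. Values multiply over connected components, so $\operatorname{cum}_q(\Psi_\pm)$ is the sum over the connected ones; see \cite{PT}. The only connected diagrams with one vertex are the $F_k$ with all slots free. In particular, \eqref{eq: cumulant series} has no linear term. From now on we keep only connected diagrams of order at most $d$. They have $q\le d$.

\smallskip
\emph{Step 2: every diagram has a good ordering.} View a diagram with $q\ge2$ as a network whose tensors are its vertices and links. Split the free slots into nonempty sets of inputs and outputs. Every vertex has a free slot. So we can label each vertex ``in'' or ``out'', using both labels, in such a way that each in-vertex has an input and each out-vertex has an output.

Call two vertices adjacent if they share a link. List the in-vertices first, in decreasing order of distance from the set of out-vertices. Then list the out-vertices, in increasing order of distance from the set of in-vertices. By connectedness, each in-vertex has a later neighbor and each out-vertex has an earlier neighbor.

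Insert a link that meets only in-vertices just before its last vertex. Insert a link that meets only out-vertices just after its first vertex. Put the other links between the two groups. Every link now lies between two of its vertices. Every in-vertex precedes one of its links, and every out-vertex follows one. Hence the ordering is good, and Lemma~\ref{lem: network} applies to all flattenings of the diagram.

\smallskip
\emph{Step 3: summing the diagrams.} Let $\mathcal D_{q,j}$ be $1/q!$ times the sum of the symmetrized values of the diagrams with $q$ vertices, $j$ of which are $\zeta$-vertices. This is a sequence of tensors of orders $2,\dots,d$. We claim that
\begin{equation}\label{eq: diagram bound}
\norm{\mathcal D_{q,j}}_\circ\le2\binom qja^{q-j}b^j,
\quad\text{and the same holds for $\norm{\mathcal D_{q,j}}_\bullet$ if $j\ge1$.}
\end{equation}
Fix the list of vertices. Let their orders be $k_1,\dots,k_q$, and let them have $m\le d^2$ Gaussian slots and $h\le q$ data slots. A diagram with $p$ pairs enters the norm with the weight $R^{k_1+\dots+k_q}R^{-2p}R^{-h}$.

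The sum of $R^{-2p}$ over the allowed pairings is at most $2$. Indeed, if $m\le2d$, it is at most $\exp(m^2/(2R^2))\le2$. If $m>2d$, then $2p\ge m/2$, since at most $d$ slots are free. There are at most $2^m$ choices of the paired slots, and at most $(2p)^p\le d^{2p}$ ways to pair them. So in this case the sum is at most $2^m4^{-m/2}=1$.

By Lemma~\ref{lem: cumulants} and the bound $\norm{\Sigma+2I}_\circ\le4$, a block of size $l$ has $\circ$-norm at most $(6\e)^ll!$. A block that meets a $\zeta$-vertex satisfies the same bound in the $\bullet$-norm. The sum of $\prod l!$ over the partitions of $h$ slots counts partitions into ordered lists, so it is at most $2^hh!$. The blocks therefore contribute at most $(12\e)^hh!$, and $h!\le q!$.

By Lemma~\ref{lem: network}, the fixed list contributes at most twice the product of the weights
$$
R^k\norm{F_k}_\circ,\qquad12\e R^{k-1}\norm{H_k}_\circ,\qquad12\e R
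$$
of its vertices, according to their types. Summing over the lists proves \eqref{eq: diagram bound}.

\smallskip
\emph{Step 4: a fixed point.} We need $\sum_{q,j}(\pm1)^j\mathcal D_{q,j}=0$ for both signs. We have $\mathcal D_{1,0}=F$ and $\mathcal D_{1,1}=0$. The term $\mathcal D_{2,1}$ corresponds to the polynomial $\e^2\sum_k\ip{H_k}{\xi^{\otimes(k-1)}\otimes\Sigma\xi}$, so its component of order $k$ is $\e^2\Gamma H_k/k$. Thus we need a fixed point of the continuous map $(F,H)\mapsto(\widetilde F,\widetilde H)$ given by
$$
\widetilde F=-\sum_{q\ge2,\ j\text{ even}}\mathcal D_{q,j},\qquad
\widetilde H_k=-\frac k{\e^2}\,\Gamma^{-1}\Big(\sum_{q\ge3,\ j\text{ odd}}\mathcal D_{q,j}\Big)_k.
$$

Assume that $a,b\le1/4$. By \eqref{eq: diagram bound}, $\norm{\widetilde F}_\circ\le8(a^2+b^2)$. In the second sum, $\mathcal D_{3,3}$ has only a component of order $3$, and its $\bullet$-norm is at most $2b^3$. For every other term, the monomial $a^{q-j}b^j$ is divisible by $a^2b$, $ab^3$ or $b^5$. So these terms have total $\bullet$-norm at most $Cb(a+b^2)^2$. Since $12/(\e R)=144/b$, Lemma~\ref{lem: division} gives
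\begin{align*}
a(\widetilde F,\widetilde H)&\le8(a^2+b^2)+\frac{144}b\cdot2d\,\big(6b^3+Cdb(a+b^2)^2\big)\\
&\le C_1\big(db^2+d^2(a+b^2)^2\big)
\end{align*}
with an absolute constant $C_1\ge1$. Put $a_0=1/(8C_1d^2)$. As $b=48c_0d^{-3/2}$, we can choose $c_0$ so that $b^2\le a_0/(2C_1d)$. Then the map sends the finite-dimensional ball $\{a\le a_0\}$ into itself, and Brouwer's theorem provides a fixed point.
\end{proof}

\subsection{From moments to total variation}

Fix $F,H$ as in Lemma~\ref{lem: matching}. We first check that the two sums in \eqref{eq: ansatz} have small derivatives.

\begin{lemma}\label{lem: jacobian}
Let $J$ be the Jacobian matrix of $\sum_kF_k(G^{[k-1]})+\e\sum_kH_k(G^{[k-2]}\otimes V)$ with respect to $G$, or with respect to $V$. Then $\E\norm{J}^{4d}\le1$.
\end{lemma}

\begin{proof}
The two matrices are
$$
\sum_{k\ge2}(k-1)F_k(G^{[k-2]})+\e\sum_{k\ge3}(k-2)H_k(G^{[k-3]}\otimes V)
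\quad\text{and}\quad\e\sum_{k\ge2}H_k(G^{[k-2]}),
$$
where now two slots of each tensor remain uncontracted. Expand $\E(JJ^{\mathsf T})^{2d}$ by the Wick and cumulant formulas. Each term is a chain of $4d$ vertices, with an input at one end and an output at the other. All Gaussian slots are paired across different vertices, and the $V$-slots are split into blocks of size at least $2$. Order the vertices along the chain and insert each link just after its first vertex. This ordering is good.

There are $m\le4d^2$ Gaussian slots, hence at most $m^{m/2}\le R^m$ pairings. If there are $h\le4d$ slots carrying $\e V$, their blocks contribute at most $(12\e)^hh!\le(12\e R)^h$. By Lemma~\ref{lem: network}, $\norm{\E(JJ^{\mathsf T})^{2d}}\le\beta^{4d}$, where in the two cases
$$
\beta=\frac d{R^2}\big(\norm{F}_\circ+12\e\norm{H}_\circ\big)\quad\text{and}\quad\beta=\frac\e{R^2}\norm{H}_\circ.
$$
In both cases $\beta\le a\le1/4$. Taking the trace gives $\E\norm{J}^{4d}\le n4^{-4d}\le1$.
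\end{proof}

Fathi \cite{Fathi} showed that a Poincar\'e inequality and matching moments give high-order Gaussian approximation. We need the following variant for polynomial images.

\begin{lemma}\label{lem: stein}
Let $\omega$ be a random vector with moments of all orders that satisfies the Poincar\'e inequality with constant $2$. Let $W=\Phi(\omega)\in\R^n$, where $\Phi$ is a polynomial map with $\E\norm{\nabla\Phi(\omega)}^{4d}\le5^{4d}$. Assume that $W$ has the same moments as $\gamma_n$ up to order $d$. If $\tau\ge Cd$ and $G'$ is an independent standard normal vector, then $W+\sqrt\tau\,G'$ is $\sqrt n\,e^{-d}$-close to $N(0,(1+\tau)I)$.
\end{lemma}

\begin{proof}
Let $u=u(\omega)$ be a centered, smooth, tensor-valued function of polynomial growth, and let $2\le p\le4$. Apply the Poincar\'e inequality to $|u|^{p/2}$ and to the coordinates of $u$. With H\"older's inequality, this gives
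$$
\norm{u}_p^p\le\norm{u}_2^p+8\norm{u}_p^{p-2}\norm{\nabla u}_p^2\le10\norm{u}_p^{p-2}\norm{\nabla u}_p^2.
$$
Define $p_j\in[2,4]$ by $1/p_j=1/2-j/(4d)$ for $0\le j\le d$. By the chain rule and H\"older's inequality, for $j<d$ and tensor-valued $g$ we get
\begin{equation}\label{eq: iterate}
\norm{g(W)}_{p_j}\le16\norm{\nabla g(W)}_{p_{j+1}}\quad\text{whenever }\E g(W)=0.
\end{equation}

Fix a Borel set $A$ and let $f(x)=\mathbb{P}\{x+\sqrt\tau\,G'\in A\}$. Bessel's inequality for the Hermite polynomials gives $|\nabla^kf|\le\sqrt{k!}\,\tau^{-k/2}$. Let $\psi=\int_0^\infty\nabla\mathsf P_tf\,dt$, where $\mathsf P_t$ is the Ornstein--Uhlenbeck semigroup. Then
$$
f(x)-\int f\,d\gamma_n=\ip{x}{\psi(x)}-\dv\psi(x),\qquad
|\nabla^d\psi|\le\Big(\frac{d+1}\tau\Big)^{(d+1)/2}.
$$
Choose a polynomial vector field $\psi_0$ of degree at most $d-1$ so that $g=\psi-\psi_0$ has $\E\nabla^jg(W)=0$ for $0\le j<d$. This can be done by fixing its coefficients from the top degree down. The moments of $W$ match those of $\gamma_n$, so $\E[\ip{W}{\psi_0(W)}-\dv\psi_0(W)]=0$. Iterating \eqref{eq: iterate}, we obtain
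$$
\Big|\E f(W)-\int f\,d\gamma_n\Big|\le\sqrt n\,\big(\norm{g(W)}_2+\norm{\nabla g(W)}_2\big)
\le2\sqrt n\,16^d\Big(\frac{d+1}\tau\Big)^{(d+1)/2}.
$$
This is at most $\sqrt n\,e^{-d}$ when $\tau\ge Cd$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: hide}]
By Lemma~\ref{lem: poincare} and tensorization, $\omega=(G,Z+N,N',N_0)$ satisfies the Poincar\'e inequality with constant $2$. The vectors $V$ and $\zeta+N-N'$ are images of $\omega$ under linear maps of norm at most $2$. Hence
$$
W_\pm=\frac{X_\pm\pm\e(N-N')}{\sqrt{1+2\e^2}}
$$
are polynomial images of $\omega$. By Lemma~\ref{lem: jacobian}, the operator norms of their Jacobians have $L^{4d}$ norm at most $2+2+2\e\le5$.

The Gaussian vector $N-N'$ is independent of $(G,Z,N_0,N+N')$, and therefore of $X_\pm$. So $W_\pm$ have the moments of $\gamma_n$ up to order $d$. Apply Lemma~\ref{lem: stein}, undo the normalization, and merge $\e(N-N')$ with the smoothing noise. We find $\tau\in[1,Cd]$, depending only on $n$, such that both vectors $X_\pm+\sqrt\tau\,G'$ are $\sqrt n\,e^{-d}$-close to $N(0,(1+\tau)I)$.

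Finally, $X_-+2\e Z=X_+-2\e\sqrt\delta\,N_0$. By \eqref{eq: shift}, the last term costs at most $\sqrt{\delta n}=\sqrt n\,e^{-d}$. So the proposition holds with
\[
X=\frac{X_-+\sqrt\tau\,G'}{2\e},\qquad s=\frac{1+\tau}{4\e^2}\le Cd^6.\qedhere
\]
\end{proof}

\section{How large is the logarithmic loss?}\label{s: loss}

We now prove the two parts of Theorem~\ref{thm: perm}.

\subsection{Example: the adversary adds a centered sparse vector}

Let $n$ be sufficiently large, $m=\lceil n^{3/4}\rceil$ and $p=m/n$. Write $\one_I$ for the indicator vector of $I\subset\{1,\dots,n\}$ and $\one=(1,\dots,1)$. Consider
$$
T=\big\{\pm(\one_I-p\one):\ \#I=m\big\}.
$$
We show that
\begin{equation}\label{eq: example}
\fw(T)\ge c\sqrt{\log n}\quad\text{and}\quad r(T)\le\frac{4\pi}{\sqrt{\log n}}.
\end{equation}
As in \cite{Huang}, we use Jensen's inequality for the width and a periodic test for the radius. Sparsity supplies the extra factor $\sqrt{\log n}$, while the small offset $p\one$ is still visible to the test.

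Let $I$ index the $m$ largest coordinates of a standard normal vector $X$. The sum $\sum_iX_i$ is independent of $I$. So by symmetry $\E[X\mid I]=\lambda(\one_I-p\one)$, where $\lambda(1-p)$ is the expected average of the $m$ largest coordinates. Taking the maximum in each of $m$ disjoint groups of $\lfloor n/m\rfloor$ coordinates shows that $\lambda\ge c\sqrt{\log n}$. For admissible $S$, Jensen's inequality gives
$$
w(S)\ge\E\sup_{s\in S}\ip{\E[X\mid I]}{s}\ge\lambda.
$$
This is the first bound in \eqref{eq: example}. For any $r\ge4\pi/\sqrt{\log n}$, use the following test.

\begin{quote}
{\bf Periodic test.} {\em Compute $f(x)=\frac1n\sum_i\sin(2\pi x_i/r)$, and accept $x$ if $|f(x)|<5/\sqrt n$.}
\end{quote}

The variable $f(X)$ has mean zero and variance at most $1/n$. So real data is accepted with probability at least $0.96$. For $t=\pm(\one_I-p\one)$ we have $f(X+rt)=f(X\mp rp\one)$, whichever $I$ the adversary selects. Each of these two variables has variance at most $1/n$, and its mean has absolute value
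$$
e^{-2\pi^2/r^2}\sin(2\pi p)\ge n^{-1/8}n^{-1/4}\ge10/\sqrt n.
$$
By Chebyshev's inequality, the probability that some fake is accepted is at most $0.08$. This proves \eqref{eq: example} and the second part of Theorem~\ref{thm: perm}.

The example also completes Corollary~\ref{cor: convex}. Let $A$ be the accepted set for $r=4\pi/\sqrt{\log n}$, and let $A'=A\setminus(A-rT)$. Then $\gamma_n(A')\ge0.88$, and $A'-A'$ misses $rT$. If $L(A'-A')$ contains a large set, Lemma~\ref{lem: duality} gives $\fw(LrT)\le3$. By \eqref{eq: example}, this forces $L\ge c\log n$.

\subsection{How to use permutation invariance? A random walk strategy}

Let $T$ be permutation invariant. By homogeneity, it suffices to show that $\fw(T)>3$ implies $r(T)\ge c/\log n$. We use a walk on the faces of a polytope, as Lovett and Meka \cite{LM} do, and write it as a difference of two Gaussians, as in \cite{Song}.

Put $\ell=2\sqrt{\log(4n)}$. The set $\{x:\max_i|x_i|\le\ell,\ |\sum_ix_i|\le2\sqrt n\}$ is large. By Lemma~\ref{lem: duality}, it contains a point $z\in T$. Let $P$ be the convex hull of the coordinate permutations of $z$. Its vertices lie in $T$, and it contains the point $M_0=(\frac1n\sum_iz_i)\one$, which has norm at most $2$.

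Starting from $M_0$, run $dM_t=\Pi_t\,dB_t$. Here $B_t$ is a standard Brownian motion, and $\Pi_t$ is the orthogonal projection onto the linear space parallel to the smallest face of $P$ that contains $M_t$. In other words, the walk is a Brownian motion inside a face until it reaches a smaller face, and it stops at a vertex.

Each edge of the permutohedron $P$ changes only two coordinates. So at most $2k$ coordinates vary on a face of dimension $k$, and the squared diameter of that face is at most $8k\ell^2$. Start from such a face. As long as the dimension exceeds $k/2$, the squared displacement has drift $\tr\Pi_t>k/2$. By optional stopping, the expected time to halve the dimension is at most $16\ell^2$. Thus, with probability at least $0.99$, the walk is at a vertex at time
$$
\tau=1600\,\ell^2(1+\log_2n).
$$

The matrices $I-2\Pi_t$ are orthogonal, so $X=\tau^{-1/2}\int_0^\tau(I-2\Pi_t)\,dB_t$ is standard normal by L\'evy's characterization. With $r=2/\sqrt\tau\le0.05$, we have
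$$
X+rM_\tau=\tau^{-1/2}B_\tau+rM_0.
$$
By \eqref{eq: shift}, the right side is $0.1$-close to $\gamma_n$. Lemma~\ref{lem: coupling} gives $r(T)\ge r\ge c/\log n$, which completes the proof of Theorem~\ref{thm: perm}. \qed

\subsection{A conjecture}

We conjecture that the sparse example is extremal among all sets, that is, $r(T)\ge c\,\fw(T)/\log n$ for every $T\subset\R^n$. This would follow from Theorem~\ref{thm: two} with $L=C\log n$. Our proof loses a factor $d^{5/2}$ in moment matching. It also loses a factor $d^{1/2}$ in each of the entropy estimate, the summation over components, and the final smoothing. So improving the moment matching alone would not reach the conjectured bound.

\begin{thebibliography}{99}

\bibitem{Bach} F.~Bach, \emph{Information theory with kernel methods}, IEEE Trans. Inform. Theory 69 (2023).

\bibitem{BK} K.~Balasubramanian, S.~Kasiviswanathan, \emph{A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures}, arXiv:2610.07728.

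\bibitem{DGLN} D.~Dadush, S.~Garg, S.~Lovett, A.~Nikolov, \emph{Towards a constructive version of Banaszczyk's vector balancing theorem}, Theory Comput. 15 (2019).

\bibitem{EM} A.~El Alaoui, A.~Montanari, \emph{An information-theoretic view of stochastic localization}, arXiv:2109.00709.

\bibitem{Eldan} R.~Eldan, \emph{Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation}, arXiv:1811.11530.

\bibitem{Fathi} M.~Fathi, \emph{Higher-order Stein kernels for Gaussian approximation}, arXiv:1812.02703.

\bibitem{HST} D.~M.~Hua, A.~Song, S.~Tudose, \emph{On Talagrand's convexity conjecture}, arXiv:2605.10908.

\bibitem{Huang} G.~Huang, \emph{Focused width in adversarial fake detection: a separation}, arXiv:2607.05379.

\bibitem{LM} S.~Lovett, R.~Meka, \emph{Constructive discrepancy minimization by walking on the edges}, SIAM J. Comput. 44 (2015).

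\bibitem{MPV} S.~Mendelson, G.~Paouris, R.~Vershynin, \emph{Can we spot a fake?}, arXiv:2410.18880.

\bibitem{MS} J.~Mingo, R.~Speicher, \emph{Sharp bounds for sums associated to graphs of matrices}, J. Funct. Anal. 262 (2012).

\bibitem{PT} G.~Peccati, M.~Taqqu, \emph{Wiener Chaos: Moments, Cumulants and Diagrams}, Springer, 2011.

\bibitem{Petz} D.~Petz, \emph{Monotone metrics on matrix spaces}, Linear Algebra Appl. 244 (1996).

\bibitem{Smirnov} G.~Smirnov, \emph{Detecting adversarial attacks on random samples}, arXiv:2408.06166.

\bibitem{Song} A.~Song, \emph{Sum of Gaussian vectors and large sets}, arXiv:2602.22342.

\bibitem{Talagrand} M.~Talagrand, \emph{Are all sets of positive measure essentially convex?}, Geometric Aspects of Functional Analysis, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995.

\end{thebibliography}

\end{document}
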